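\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{1.1.\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\per}{\operatorname{per}}

\title[Negative curves in integral and rational triangles]
{A short proof of the classification of negative curves in integral and rational triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez Anaya, Gonz\'alez and Karu constructed two families of negative curves in
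blowups of toric surfaces of Picard number one, showed that these curves are pairwise
non-isomorphic, and characterized them by their supporting triangles. We give a short
proof of all three statements. Irreducibility comes from restricting the equation to the
line $y=1$, and the curves are told apart using the largest triangle inscribed in the
Newton polygon. The proof needs no interpolation, no recurrence relations between the
equations and no formulas for their coefficients. It is valid in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic.

A rational triangle $\Delta$ defines a toric surface $X_\Delta$ of Picard number one, for
instance a weighted projective plane. Let $T\subset X_\Delta$ be the torus and let
$e=(1,1)\in T$. One ray of the Mori cone of $\Bl_e X_\Delta$ is spanned by the exceptional
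curve. Any other irreducible curve of non-positive self-intersection spans the second ray.
Such curves enter Cutkosky's criterion \cite{Cutkosky} for the blowup to be a Mori Dream
Space.

Following \cite{GGK3}, we study these curves inside the torus. A \emph{negative curve} is a
curve in $T$ whose equation $f\in k[x^{\pm1},y^{\pm1}]$ is irreducible, vanishes to order
$m$ at $e$, and is supported in a possibly degenerate triangle of area at most $m^2/2$. Two
negative curves are \emph{isomorphic} if they differ by an automorphism of $T$.

Gonz\'alez Anaya, Gonz\'alez and Karu found infinite families of negative curves in
\cite{GGK1,GGK2} and unified them in \cite{GGK3}. Our purpose is to give a simpler proof
of the main theorem of \cite{GGK3}, which consists of the next two statements.

\stepcounter{proposition}
\begin{maintheorem}\label{thm-A}
Suppose that the integers $M,N\ge0$ and $K\ge3$ satisfy
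\begin{equation}\label{eq-MN}
(M+N)^2=KMN+1.
\end{equation}
Define two triangles by their vertices, and attach a number $m$ to each:
\begin{align*}
IT(M,N)&:\quad (0,0),\ (M+N,KN),\ (M,0), & m&=M+N,\\
RT(M,N)&:\quad (0,0),\ (M,M+N),\ \Bigl(M-\frac{M+N}{K},0\Bigr), & m&=M.
\end{align*}
Each triangle supports the equation of a negative curve vanishing to order $m$ at $e$. No
two of the curves obtained from $IT(M,N)$ with $M\ge N>0$ and from $RT(M,N)$ with $M>N>1$
are isomorphic.
\end{maintheorem}

\begin{maintheorem}\label{thm-B}
Let $f$ define a negative curve and vanish to order $m>0$ at $e$. Suppose that $f$ is
supported in a triangle $\Delta$ such that
\begin{enumerate}[(a)]
\item the area of $\Delta$ is at most $m^2/2$, and
$|\Delta\cap\ZZ^2|\ge\binom{m+1}{2}+1$;
\item the vertices of $\Delta$ are $(0,0)$, a lattice point $(m,h)$ with $\gcd(m,h)=1$, and
a point $(r,s)$, not necessarily integral, with $0<r<m$.
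\end{enumerate}
Then the curve is isomorphic to one of the curves of Theorem~\ref{thm-A}.
\end{maintheorem}

We refer to $IT(M,N)$ and $RT(M,N)$ as the integral case and the rational case. Let us
compare our proof with the original one.

In \cite{GGK3}, irreducibility is reduced to an interpolation problem, which is solved by
B\'ezout's theorem after the number of lattice points in every column of the triangle has
been determined. We show directly that $y-1$ does not divide $f$. Irreducibility,
uniqueness and the exact order of vanishing all follow from this. Restriction to $y=1$ is
used in \cite[Section~4.2]{GGK4} to bound the width of a negative curve; we apply that
bound after removing all factors $y-1$. A similar estimate on the span of the long columns
of a triangle appears in \cite{Nagata}, in connection with Nagata's conjecture.

The main saving is in the statement about isomorphisms. The difficulty is that the Newton
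polygon in the rational case need not be the convex hull of the lattice points of the
triangle. The proof in \cite{GGK3} derives recurrence relations between the equations of
different curves, solves them for several coefficients and for one edge, and then recovers
the triangle from the Newton polygon by a case analysis. We need only three vertices of the
Newton polygon, because they span its largest inscribed triangle. Two of them come from the
restriction to $y=1$. The third is forced by the adjunction formula, which has been applied
to Newton polygons of negative curves by Kurano \cite{Kurano} and by Laface and Ugaglia
\cite{LU}.

From \cite{GGK3} we keep the use of Pick's formula, the Minkowski sum argument for
irreducibility, and the symmetries of equation \eqref{eq-MN} and of the triangles. In
particular, our proof of Theorem~\ref{thm-B} is a shortened form of the original one.
Apart from Pick's formula and textbook facts about curves on smooth toric surfaces,
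everything that we use is proved below. We do not discuss the results of \cite{GGK3} on
Mori Dream Spaces.

\begin{remark}\label{rem-small}
When $m=1$, every triangle in the two theorems has area at most $1/2$ and contains just two
lattice points, $(0,0)$ and some $(1,h)$. The curve is then $1-xy^h=0$, which is isomorphic
to $1-x=0$, and there is nothing more to prove. The value $m=0$ occurs only for $RT(0,1)$.
If one admits this degenerate case, then $1-cy$ with $c\ne0,1$, whose Newton polygon has
area zero, is the required polynomial. From now on we assume that $m\ge2$.
\end{remark}

\section{Existence of negative curves}

We write $\vol(P)$ for twice the area of a polygon $P$. If $P$ is a lattice polygon, then
$\per(P)$ and $i(P)$ denote the numbers of its boundary and interior lattice points. Pick's
formula reads
\[
i(P)=\frac{\vol(P)-\per(P)}{2}+1,\qquad |P\cap\ZZ^2|=\frac{\vol(P)+\per(P)}{2}+1 .
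\]
We put $A=(0,0)$ and $B=(m,h)$.

Vanishing to order at least $m$ at $e$ amounts to $\binom{m+1}{2}$ linear conditions. Hence
a triangle satisfying (a) supports a nonzero polynomial with this property. If the triangle
also satisfies (b), the next proposition shows that the polynomial defines a negative
curve.

\begin{proposition}\label{prop-irr}
Let $\Delta$ satisfy \textup{(b)} and $\vol(\Delta)\le m^2$. Let $f\neq0$ be supported in
$\Delta$ and vanish to order at least $m$ at $e$. Then $f$ is irreducible, it is unique up
to a constant factor, its order at $e$ is exactly $m$, and its support contains $A$
and~$B$.
\end{proposition}

\begin{proof}
Write $f=(y-1)^j u$ with $u(x,1)\ne0$, and let $p\le q$ be the lowest and the highest
exponent in $u(x,1)$. This polynomial vanishes to order at least $m-j$ at $x=1$, so
\begin{equation}\label{eq-width}
q-p\ge m-j .
\end{equation}

Suppose that $j>0$, and let $\ell(t)$ be the length of the slice of $\Delta$ by the line
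$x=t$. The coefficients of $x^p$ and $x^q$ in $f$ are nonzero multiples of $(y-1)^j$. Hence
the slices at $p$ and $q$ each contain two lattice points at distance at least $j$. In
particular $0<p\le q<m$, so the endpoints of these slices on $AB$ are not lattice points.
Therefore $\ell(p)>j$ and $\ell(q)>j$. The longest slice has length
$\ell(r)=\vol(\Delta)/m\le m$, and similar triangles give
\[
j<\ell(p)\le m\,\frac{p}{r},\qquad j<\ell(q)\le m\,\frac{m-q}{m-r}.
\]
It follows that $p+(m-q)>\frac{jr}{m}+\frac{j(m-r)}{m}=j$, contrary to \eqref{eq-width}.

Thus $j=0$. Since $f(x,1)$ has degree at most $m$, we conclude that
\[
f(x,1)=c(1-x)^m,\qquad c\ne0 .
\]
So the order of $f$ at $e$ is exactly $m$. The points $A$ and $B$ are in the support,
being the only points of $\Delta$ with $x=0$ and $x=m$. Given two such polynomials, some
nontrivial linear combination of them has $c=0$ and must be zero. This proves uniqueness.

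Finally, let $f=f_1f_2$. The Newton polygon of $f$ is the Minkowski sum of those of $f_1$
and $f_2$. Its edge $AB$ has lattice length one, so one summand, say the first, contains a
translate of $AB$. Horizontal widths add, so the second summand has width zero, and we may
assume that $f_2\in k[y^{\pm1}]$. Then $f_2$ divides the coefficient of $x^0$ in $f$, which
is the constant $c$. Hence $f_2$ is a unit.
\end{proof}

To count lattice points we treat the integral and rational triangles together.

\begin{definition}
Let $m\ge2$, $h$ and $K$ be integers with $\gcd(m,h)=1$ and $0<h<Km$. We denote by
$\Delta(m,h,K)$ the triangle with vertices $A$, $B$ and $(b,0)$, where $b=m-h/K$. Its lower
edges have slopes $0$ and $K$. We let $L\in\{0,\dots,K-1\}$ be the remainder of $h$ modulo
$K$, and we set $d=h^2-Km(h-m)$, so that
\[
\vol\bigl(\Delta(m,h,K)\bigr)=bh=m^2-\frac dK .
\]
\end{definition}

The number $d$ is tied to equation \eqref{eq-MN} by the identities
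\begin{equation}\label{eq-d}
d=\begin{cases}
K\bigl((M+N)^2-KMN\bigr) & \text{if } (m,h)=(M+N,KN),\\
(M+N)^2-KMN & \text{if } (m,h)=(M,M+N).
\end{cases}
\end{equation}

\begin{lemma}\label{lem-hull}
The convex hull $Z$ of the lattice points in $\Delta(m,h,K)$ satisfies
\[
\per(Z)=m+1,\qquad \vol(Z)=m^2-\frac{d+L(K-L)}{K}.
\]
\end{lemma}

\begin{proof}
The lower boundary of the triangle has a lattice point over each of $x=0,\dots,m$, and $AB$
contains no further lattice point. If $L=0$, then $Z$ is the whole triangle. Otherwise $Z$
is obtained by cutting off the corner $(b,0)$ along the segment from $(\lfloor b\rfloor,0)$
to $(\lfloor b\rfloor+1,L)$. The part removed is a triangle with base $1-L/K$ and
height~$L$.
\end{proof}

\section{Proof of Theorem~\ref{thm-A}}

We begin with a congruence, obtained from the descent of \cite[Theorem~1.2]{GGK3}.

\begin{lemma}\label{lem-descent}
If $M,N\ge0$ satisfy \eqref{eq-MN}, then $M+N\equiv\pm1 \pmod K$.
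\end{lemma}

\begin{proof}
We use induction on $M+N$, and by symmetry we assume $M\ge N$. If $N=0$, then $M=1$.
Otherwise \eqref{eq-MN}, as a quadratic equation in $M$, has the second root
$M'=(K-2)N-M=(N^2-1)/M$. Here $0\le M'<M$ and $M'+N\equiv-(M+N)\pmod K$.
\end{proof}

By \eqref{eq-d} and Lemma~\ref{lem-descent} we have
\begin{align*}
IT(M,N)&=\Delta(M+N,KN,K), & d&=K, & L&=0,\\
RT(M,N)&=\Delta(M,M+N,K), & d&=1, & L&\in\{1,K-1\}.
\end{align*}
Here $\gcd(m,h)=1$ by \eqref{eq-MN}, and $0<h<Km$ because $bh=m^2-d/K>0$. In both cases the
triangle has area less than $m^2/2$, and $d+L(K-L)=K$. Lemma~\ref{lem-hull} and Pick's
formula give
\begin{equation}\label{eq-count}
\vol(Z)=m^2-1,\qquad i(Z)=\binom m2,\qquad |Z\cap\ZZ^2|=\binom{m+1}{2}+1 .
\end{equation}
By Proposition~\ref{prop-irr}, the triangle supports a unique negative curve vanishing to
order $m$ at $e$. This is the first assertion of the theorem.

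We turn to the second assertion. An automorphism of the variety $T$ is a monomial map
followed by a translation. Hence the Newton polygons of isomorphic curves differ by an
affine automorphism of $\ZZ^2$, and it suffices to distinguish the Newton polygons up to
such maps. We use the following classical bound; compare \cite[Section~1]{LU}.

\begin{lemma}\label{lem-genus}
If an irreducible Laurent polynomial has order $m\ge2$ at $e$, then its Newton polygon $P$
is two-dimensional and $i(P)\ge\binom m2$.
\end{lemma}

\begin{proof}
If $P$ were a segment, the curve would be a translate of a subtorus, hence smooth. So $P$
is two-dimensional. Let $C$ be the closure of the curve in a smooth projective toric
surface $Y$ whose fan refines the normal fan of $P$. Then $C^2=\vol(P)$ and
$-K_Y\cdot C=\per(P)$, so $p_a(C)=i(P)$ by adjunction and Pick's formula; see
\cite[Section~10.5]{CLS}. Blowing up $e$ lowers the arithmetic genus by $\binom m2$
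\cite[Corollary~V.3.7]{Hartshorne}, and an integral projective curve has non-negative
arithmetic genus.
\end{proof}

Next we normalize the triangles $RT(M,N)$ with $M>N>1$. Viewed as an equation in $N$,
\eqref{eq-MN} has the second root
\[
N'=(K-2)M-N=\frac{M^2-1}{N}>M .
\]
The lattice automorphism $(x,y)\mapsto(m-x,\ y+K(m-x)-h)$ carries $RT(M,N)=\Delta(m,h,K)$
to $RT(M,N')=\Delta(m,Km-h,K)$. By uniqueness, it identifies their negative curves. One of
these two triangles has $L=K-1$. We call it \emph{normalized} and work with it from now on.
Whichever one it is, we have $\{h-m,\ (K-1)m-h\}=\{N,N'\}$, and therefore
\begin{equation}\label{eq-range}
m+1<h<(K-1)m .
\end{equation}
The normalized pair $(m,h)$ determines $(M,N)$: indeed $M=m$, and $N$ is the smaller of
$h-m$ and $(m^2-1)/(h-m)$.

Let $g=\lfloor b\rfloor$ and $G=(g,0)$. In the integral case $g=b$ and $gh=m^2-1$. In the
normalized rational case $g=b-1/K=m-(h+1)/K$, and $bh=m^2-1/K$ gives
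\begin{equation}\label{eq-gh}
gh=m^2-m+g .
\end{equation}
In both cases $0<g<m$ and $gh\ge m^2-m+1>m$.

\begin{lemma}\label{lem-vertex}
Let $P$ be the Newton polygon of the negative curve in an integral or a normalized rational
triangle. Then $i(P)=\binom m2$, and $P$ contains $A$, $B$ and $G$.
\end{lemma}

\begin{proof}
We know from Proposition~\ref{prop-irr} that $A,B\in P$. Since $P\subseteq Z$,
Lemma~\ref{lem-genus} and \eqref{eq-count} show that $P$ and $Z$ have the same $\binom m2$
interior lattice points. One of these is $(g,1)$, because $gh>m$. Hence $P$ has a vertex at
which $x-y>g-1$, that is, $x-y\ge g$. The lower boundary of $Z$ has slope $0$ to the left
of $G$ and slope at least $K-1\ge2$ to the right of $G$. So $G$ is the only point of $Z$
with $x-y\ge g$, and this vertex is $G$.
\end{proof}

Let $\mu(P)$ be the largest value of $\vol$ on the triangles contained in $P$. It is
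invariant under affine automorphisms of $\ZZ^2$.

\begin{lemma}\label{lem-mu}
In the integral case $P=IT(M,N)$ and $\mu(P)=m^2-1$. In the normalized rational case
\[
\mu(P)=m(m-1)\,\frac{h}{h-1}<m^2-1 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-vertex}, $P$ contains the triangle $ABG$, for which $\vol(ABG)=gh$. In
the integral case this triangle is $IT(M,N)$, and we are done.

In the rational case, $Z$ lies in the parallelogram with sides $AG$ and $AB$, given by
\[
0\le y\le h,\qquad 0\le hx-my\le gh .
\]
Only the last inequality at the fourth vertex $(g+1,K-1)$ of $Z$ needs checking, and it
holds by \eqref{eq-range}. A triangle in a parallelogram covers at most half of its area,
so $\mu(P)=gh$. Now $g=m(m-1)/(h-1)$ by \eqref{eq-gh}, and the strict inequality follows
from $h>m+1$.
\end{proof}

We can now read off the original triangle from $P$. The number $i(P)=\binom m2$ determines
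$m$. Comparing $\mu(P)$ with $m^2-1$ decides between the integral and the rational case. In
the integral case, the edges of $P$ have lattice lengths $1$, $M$ and $N$, which determine
the pair $M\ge N$. In the rational case, $m$ and $\mu(P)$ determine $h$, hence $(M,N)$.
Theorem~\ref{thm-A} is proved.

\begin{example}
The list of non-isomorphic curves in Theorem~\ref{thm-A} has three members with $m=8$. For
$IT(7,1)$ we get $\mu=63$. The triangle $RT(8,7)$, with $K=4$, is already normalized and
gives $h=15$ and $\mu=60$. The triangle $RT(8,3)$, with $K=5$, normalizes to $RT(8,21)$ and
gives $h=29$ and $\mu=58$.
\end{example}

\section{Proof of Theorem~\ref{thm-B}}

Let $Z$ be the convex hull of the lattice points in $\Delta$. It is two-dimensional,
because it contains at least four lattice points and only two of them lie on $AB$. After
the reflection $y\mapsto-y$, if necessary, $AB$ is its upper edge. Every boundary lattice
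point of $Z$ then lies on the lower boundary, which is a graph over $[0,m]$. Hence
$\per(Z)\le m+1$.

We also have $\vol(Z)\le m^2-1$. Otherwise the integer $\vol(Z)$ equals $m^2$ and
$Z=\Delta$. Then $(r,s)$ is a lattice point with $hr-ms=m^2$. This forces $m$ to divide
$r$, contrary to $0<r<m$.

On the other hand, (a) and Pick's formula give $\vol(Z)+\per(Z)\ge m^2+m$. Therefore
\[
\vol(Z)=m^2-1,\qquad \per(Z)=m+1 .
\]
By the second equality, the lower boundary of $Z$ has a lattice point over every integer in
$[0,m]$, so all its slopes are integers. Apply a shear $(x,y)\mapsto(x,y+ax)$, $a\in\ZZ$,
that makes the first slope $0$, and keep the notation $B=(m,h)$. Let $K$ be the last slope.
Then $0<h<Km$ and
\[
Z\subseteq\Delta(m,h,K)\subseteq\Delta ,
\]
since $\Delta(m,h,K)$ is the intersection of the angles of $Z$ at $A$ and $B$, while
$\Delta$ is the intersection of its own angles at these points.

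In particular $\vol(\Delta(m,h,K))\le m^2$, which means $d\ge0$. Since
$d\equiv h^2\not\equiv0\pmod m$, in fact $d\ge1$. Moreover, $Z$ is the convex hull of the
lattice points in $\Delta(m,h,K)$, so Lemma~\ref{lem-hull} turns $\vol(Z)=m^2-1$ into
\[
d=K-L(K-L)=1-(L-1)(K-1-L).
\]

If $L=0$, then $d=K$. Put $N=h/K$ and $M=m-N$; both are positive integers. If $L>0$, then
$d\le1$, so $d=1$. Put $M=m$ and $N=h-m$; here $N>0$ because $KMN=h^2-1\ge0$ and $h\ne m$.
In either case \eqref{eq-d} yields equation \eqref{eq-MN}, and $K\ge3$ because
\[
KMN=(M+N)^2-1\ge4MN-1\ge3MN .
\]
Thus $\Delta(m,h,K)$ is $IT(M,N)$ or $RT(M,N)$. In the new coordinates $f$ is supported in
this triangle. By the uniqueness in Proposition~\ref{prop-irr}, it defines the curve of
Theorem~\ref{thm-A}. This proves Theorem~\ref{thm-B}.

\end{document}
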